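\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\Phat}{\hat{\mathscr{P}}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrZ}{\mathscr{Z}}
\newcommand{\MS}{\mathscr{M}(\Sigma)}
\newcommand{\MP}{\mathscr{M}_+(\Sigma)}
\newcommand{\VS}{\mathscr{V}(\Sigma)}
\newcommand{\theory}{(\Sigma,\mathscr{P})}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\cl}{\operatorname{cl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Entropy and Thermodynamic Temperature on Arbitrary State Spaces: Uniqueness, Existence, and the Exact Role of Compactness}
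\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a compact state space, Feinberg and Lavine showed that the Kelvin-Planck Second Law is equivalent to the existence of entropy and temperature functions satisfying the Clausius-Duhem inequality, and that these functions are essentially unique just when Carnot cycles and reversible processes join all states. What remains when compactness is dropped? We give necessary and sufficient conditions, both for existence and for uniqueness, on every completely regular state space. In the uniqueness theorems, reversible processes are replaced by processes that draw an arbitrarily small supply of entropy from remote states. We also show that such changes are unavoidable. The original uniqueness theorems hold on a state space if and only if it is pseudocompact; on every other space there are theories with a unique entropy-temperature pair and no nontrivial reversible element at all. Among paracompact spaces the original existence theorem holds only on the compact ones, whichever vector topology is given to the processes. We identify the paracompact spaces on which a natural strengthening of the Second Law restores it.
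\end{abstract}

\tableofcontents

\section{Introduction}

In two articles \cite{FL1,FL2}, which amplify \cite{FL83,FL86} and are reviewed in \cite{FL26}, Feinberg and Lavine derive entropy and thermodynamic temperature from the Kelvin-Planck Second Law by means of the Hahn-Banach Theorem. Their account separates two questions. \emph{Existence} of these functions requires only the Second Law \cite[Theorem 2.4]{FL2}. \emph{Uniqueness} requires Carnot cycles and reversible processes joining all states, and these are necessary as well as sufficient \cite[Theorems 4.5 and 5.1]{FL2}.

All three theorems presume a compact state space. This leaves out the ideal gas on its natural domain, the open pressure-volume quadrant. It also leaves out materials whose states range over an open set in a space of histories. Passing to a compactification does not resolve the matter, for the entropy then obtained is bounded, and the temperature is bounded away from zero and infinity.

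One would like to know that compactness can simply be deleted. We shall see that it cannot, and we shall find what is true in its absence. There are four main results.

\begin{enumerate}[(a)]
\item On \emph{every} completely regular state space, a theory has an essentially unique entropy-temperature pair if and only if something is impossible in it and all states are joined by \emph{asymptotic} Carnot elements and \emph{asymptotically} reversible elements (Theorem \ref{thm:pair}; for temperature alone, Theorem \ref{thm:temp}). Existence is not presupposed.
\item The word ``asymptotic'' can be omitted for all theories on a given state space if and only if that space is pseudocompact (Theorem \ref{thm:pseudo}).
\item On \emph{every} completely regular state space, an entropy-temperature pair exists if and only if the Kelvin-Planck Second Law holds with a margin (Theorem \ref{thm:exist}).
\item Among paracompact spaces, the margin can be dispensed with precisely on the compact ones. We also determine those on which it is enough that the Second Law survive the dissipation of work. Among metrizable spaces, these are the locally compact separable ones (Theorems \ref{thm:KP} and \ref{thm:DKP}).
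\end{enumerate}

\begin{rem}[\emph{Earlier work}]
The closest predecessor is Appendix E of \cite{FL83}. As described in \cite[\S3.1]{FL1}, where it is also noted that some theorems fail without compactness, that appendix treats locally compact state spaces, for cyclic processes and temperature only. We rely on this description and claim no priority in that setting. To our recollection, the idea of strengthening the Second Law on a noncompact space already appears there. Separation arguments for cyclic processes over an empirical temperature scale were developed independently by \v{S}ilhav\'y \cite{Sil}. The cone $\scrD$ used below is, when an entropy-temperature pair exists, the cone $\mathscr Q$ that is studied for compact spaces in \cite[\S5.3]{FL2}. Summing countably many separating functionals to get a strictly positive one is the device of the Kreps-Yan theorem \cite{Kreps,Yan}. Other debts are noted where they occur.
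\end{rem}

\subsection{How the Article Is Arranged}

Section \ref{sec:setting} fixes the setting, and Section \ref{sec:asym} introduces and interprets asymptotic reversibility. Section \ref{sec:unique} contains the uniqueness theorems, and Section \ref{sec:pseudo} shows that they cannot be improved. Existence is the subject of Section \ref{sec:exist}. Concluding remarks are in Section \ref{sec:concl}. Appendix \ref{app:omega} concerns an exceptional state space. Appendix \ref{app:sub} treats uniqueness on a sub-domain, where one statement in \cite{FL2} needs correction even in the compact case.

\section{Thermodynamical Theories Without Compactness}\label{sec:setting}

Throughout, the state space $\Sigma$ is a nonempty completely regular Hausdorff space, and $C(\Sigma)$ is the space of all continuous real functions on it, bounded or not. Complete regularity means that for each closed set $A$ and each $\sigma\notin A$ there is a \emph{bump at $\sigma$ vanishing on $A$}: a continuous $b:\Sigma\to[0,1]$ with $b(\sigma)=1$ and $b=0$ on $A$. The space is \emph{pseudocompact} if every member of $C(\Sigma)$ is bounded.

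We suppose that each single process visits only a compact set of states, as it will when the state varies continuously over a compact body and a compact time interval. Accordingly, $\MS$ is the space of finite signed regular Borel measures with compact support, and $\MP$ is the cone of its non-negative members. We give $\MS$ the weakest topology in which integration of each $f\in C(\Sigma)$ is continuous. A member of $\MS$ is determined by its integrals of bounded continuous functions. Let
\[
\VS:=\{(v,w)\in\MS\times\MS: v(\Sigma)=0\}.
\]
A process is an element $(\Delta m,q)$ of $\VS$. The first entry is the change in the body's distribution of mass over states, called the \emph{change of condition}. The second, the \emph{heating measure}, records the net heat received by material in the various states.

The following notions are those of \cite{FL2}, with compactness omitted.

\begin{definition}
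A \textbf{thermodynamical theory} is a pair $\theory$, with $\emptyset\ne\scrP\subset\VS$, for which $\Phat:=\cl(\Cone(\scrP))$ is convex. Here $\Cone(\scrP)$ is the set of non-negative multiples of members of $\scrP$. The theory obeys the \textbf{Kelvin-Planck law} if
\[
\Phat\cap(0,\MP)=\{(0,0)\}.
\]
A \textbf{Clausius-Duhem pair} $(\eta,T)$ consists of a continuous entropy function $\eta$ and a continuous, strictly positive temperature scale $T$ such that
\begin{equation}\label{eq:CD}
\int_\Sigma\eta\,d(\Delta m)\ \ge\ \int_\Sigma\frac{dq}{T},\qquad\forall\,(\Delta m,q)\in\scrP .
\end{equation}
The scale is \textbf{essentially unique} if all others are positive multiples of it. The pair is \textbf{essentially unique} if all others have the form $(\eta/\alpha+c,\alpha T)$, with $\alpha>0$ and $c\in\R$.
\end{definition}

The continuous linear functionals on $\VS$ are the maps
\[
S_{\eta,\beta}(v,w):=\int_\Sigma\eta\,dv-\int_\Sigma\beta\,dw,\qquad \eta,\beta\in C(\Sigma).
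\]
We call $(\eta,\beta)$ a \emph{signed pair} for the theory if $S_{\eta,\beta}\ge0$ on $\scrP$, and a \emph{non-negative pair} if, in addition, $\beta\ge0$. Thus Clausius-Duhem pairs correspond to the signed pairs with $\beta=1/T>0$.

We use the Hahn-Banach Theorem in this form: \emph{if a closed convex cone and a nonempty compact convex set in $\VS$ are disjoint, then some $S_{\eta,\beta}$ is non-negative on the first and negative on the second.}

An element $(0,-\nu)$, with $\nu\in\MP$, describes a cycle that does nothing but turn work into emitted heat. Adjoining these elements to a theory leaves its Clausius-Duhem pairs unchanged.

\begin{definition}
The \textbf{dissipative closure} of $\theory$ is
\[
\scrD:=\cl\big(\Cone(\scrP)-(0,\MP)\big).
\]
The theory obeys the \textbf{dissipative Kelvin-Planck law} if $\scrD\cap(0,\MP)=\{(0,0)\}$.
\end{definition}

Since $\scrD$ is also the closure of $\Phat-(0,\MP)$, it is a closed convex cone containing $\Phat$.

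\begin{lemma}\label{lem:dual}
Let $\theory$ be a thermodynamical theory and let $p\in\VS$.
\begin{enumerate}[(a)]
\item $p\in\Phat$ if and only if $S_{\eta,\beta}(p)\ge0$ for all signed pairs, and $p\in\scrD$ if and only if $S_{\eta,\beta}(p)\ge0$ for all non-negative pairs.
\item If there is a Clausius-Duhem pair, then $p\in\scrD$ if and only if $S_{\eta,1/T}(p)\ge0$ for all Clausius-Duhem pairs.
\item The Kelvin-Planck law holds if and only if, for each compact $K$, some signed pair has $\beta>0$ on $K$.
\item The dissipative law holds if and only if, for each state $\sigma$, some non-negative pair has $\beta(\sigma)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $S_{\eta,\beta}$ is non-negative on $\Phat$ just when $(\eta,\beta)$ is a signed pair. Because $S_{\eta,\beta}(0,-\nu)=\int\beta\,d\nu$, it is non-negative on $\scrD$ just when $(\eta,\beta)$ is a non-negative pair. Separation of a point from these cones gives (a).

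For (b), let $(\eta_0,T_0)$ be a Clausius-Duhem pair and $(\eta,\beta)$ a non-negative pair. For $t>0$ the signed pair $(\eta+t\eta_0,\beta+t/T_0)$ has a strictly positive second entry. Let $t\to0$ and use (a).

For (c), if the law holds, separate $\Phat$ from the compact convex set of all $(0,\nu)$ with $\nu$ a probability measure on $K$. Conversely, if $\nu\in\MP$ is nonzero and a signed pair has $\beta>0$ on its support, then $S_{\eta,\beta}(0,\nu)<0$, so $(0,\nu)\notin\Phat$.

For (d), if the law holds, apply (a) to $(0,\delta_\sigma)$. Conversely, if $\sigma$ is in the support of $\nu\in\MP$ and a non-negative pair has $\beta(\sigma)>0$, then $S_{\eta,\beta}(0,\nu)<0$, so $(0,\nu)\notin\scrD$.
\end{proof}

In particular, a theory with a Clausius-Duhem pair obeys both laws. For compact $\Sigma$, part (c) is the existence theorem of \cite{FL1}.

\section{Asymptotic Reversibility and Its Meaning}\label{sec:asym}

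\begin{definition}
An element $p\in\VS$ is \textbf{reversible} if $\pm p\in\Phat$, and \textbf{asymptotically reversible} if $\pm p\in\scrD$. A \textbf{Carnot element} between states $\sigma'$ and $\sigma$ is a reversible element of the form
\[
(0,\,c'\delta_{\sigma'}-c\,\delta_\sigma),\qquad c,c'>0.
\]
An \textbf{asymptotic Carnot element} is an asymptotically reversible element of that form. Two states are \textbf{of the same hotness} if $(0,\delta_{\sigma'}-\delta_\sigma)$ is reversible.
\end{definition}

It might seem that the definition allows a great deal of heat to be discarded. The next proposition shows that it does not. It applies to both directions of any asymptotically reversible element.

\begin{proposition}\label{prop:leak}
Let $(\eta_0,T_0)$ be a Clausius-Duhem pair for $\theory$, and let $p\in\VS$ satisfy $S_{\eta_0,1/T_0}(p)=0$. The following are equivalent:
\begin{enumerate}[(i)]
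\item $p\in\scrD$.
\item For every neighborhood $W$ of $p$, every compact $K\subset\Sigma$, and every $\varepsilon>0$, there are $r\in\Cone(\scrP)$ and $\nu\in\MP$ such that
\[
r-(0,\nu)\in W,\qquad \nu(K)=0,\qquad\int_\Sigma\frac{d\nu}{T_0}<\varepsilon .
\]
\end{enumerate}
\end{proposition}

\begin{rem}[\emph{A remote heat source}]
In (ii), a multiple of a true process imitates $p$, except that it absorbs some additional heat $\nu$. That heat is absorbed outside any compact set of states we care to name, and it carries as little entropy as we please.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:leak}]
Clearly (ii) implies (i). Suppose that (i) holds, and take a net $r_i-(0,\nu_i)\to p$ with $r_i\in\Cone(\scrP)$ and $\nu_i\in\MP$. Then
\[
S_{\eta_0,1/T_0}(r_i)+\int_\Sigma\frac{d\nu_i}{T_0}\ \longrightarrow\ 0 .
\]
Both terms are non-negative, so both tend to zero. For each $f\in C(\Sigma)$,
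\begin{equation}\label{eq:leak}
\Big|\int_K f\,d\nu_i\Big|\ \le\ \sup_K|fT_0|\ \int_\Sigma\frac{d\nu_i}{T_0}\ \longrightarrow\ 0 .
\end{equation}
Hence the net still converges to $p$ when each $\nu_i$ is replaced by its restriction to $\Sigma\setminus K$. This gives (ii).
\end{proof}

\begin{corollary}\label{cor:exact}
Suppose that $\theory$ has a Clausius-Duhem pair and that one of the following holds:
\begin{enumerate}[(a)]
\item $\Sigma$ is pseudocompact.
\item There is a compact $K$ such that $(0,-\delta_\sigma)\in\Phat$ for all $\sigma\notin K$.
\end{enumerate}
Then every asymptotically reversible element is reversible.
\end{corollary}

\begin{proof}
If $p$ is asymptotically reversible then $S_{\eta_0,1/T_0}(p)=0$, so the preceding proof applies to $p$ and to $-p$. In case (a), each $fT_0$ is bounded, and \eqref{eq:leak} holds with $\Sigma$ in place of $K$. Thus $\nu_i\to0$ and $r_i\to p$. In case (b), every signed pair has $\beta\ge0$ off $K$. By Lemma \ref{lem:dual}(a), $(0,-\nu)\in\Phat$ whenever $\nu\in\MP$ and $\nu(K)=0$. The approximants $r-(0,\nu)$ in Proposition \ref{prop:leak} therefore lie in $\Phat$. In both cases $p\in\Phat$, and likewise $-p\in\Phat$.
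\end{proof}

\section{Uniqueness on an Arbitrary State Space}\label{sec:unique}

No assumption is made in the two theorems of this section beyond the definition of a thermodynamical theory. In particular, we assume neither form of the Second Law.

\subsection{Uniqueness of a Temperature Scale}

\begin{theorem}\label{thm:temp}
For a thermodynamical theory $\theory$ the following are equivalent:
\begin{enumerate}[(i)]
\item There is a Clausius-Duhem temperature scale, and it is essentially unique.
\item There is a continuous $T>0$ such that, for all $q\in\MS$,
\[
(0,q)\in\scrD\quad\Longleftrightarrow\quad\int_\Sigma\frac{dq}{T}\le0 .
\]
\item There is a state $\sigma_0$ with $(0,\delta_{\sigma_0})\notin\scrD$, and there is an asymptotic Carnot element between every two states.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) follows from Lemma \ref{lem:dual}(b). If (ii) holds, then no $(0,\delta_\sigma)$ is in $\scrD$, while both $\pm(0,T(\sigma')\delta_{\sigma'}-T(\sigma)\delta_\sigma)$ are. This gives (iii).

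Suppose that (iii) holds. By Lemma \ref{lem:dual}(a), there is a non-negative pair with $\beta(\sigma_0)>0$. Given $\sigma$, let $(0,c'\delta_\sigma-c\,\delta_{\sigma_0})$ be an asymptotic Carnot element. The functional of every non-negative pair vanishes on it, so every such pair satisfies
\[
\beta(\sigma)=\frac{c}{c'}\,\beta(\sigma_0).
\]
The pair we selected therefore has $\beta>0$ everywhere, and yields a Clausius-Duhem pair. The same equation shows that any temperature scale is determined by its value at $\sigma_0$.
\end{proof}

\subsection{Uniqueness of an Entropy-Temperature Pair}

\begin{theorem}\label{thm:pair}
For a thermodynamical theory $\theory$ the following are equivalent:
\begin{enumerate}[(i)]
\item There is a Clausius-Duhem pair, and it is essentially unique.
\item There are continuous functions $\eta$ and $T>0$ such that $\scrD$ is the half-space $\{p:S_{\eta,1/T}(p)\ge0\}$.
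\item $\scrD\ne\VS$, and for any two states $\sigma'$ and $\sigma$ there are both an asymptotic Carnot element between them and an asymptotically reversible element with change of condition $\delta_{\sigma'}-\delta_\sigma$.
\end{enumerate}
\end{theorem}

\begin{rem}
All that remains of the Second Law in (iii) is the requirement $\scrD\neq\VS$: even with dissipation freely available, something must be impossible.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Lemma \ref{lem:dual}(b) shows that (i) implies (ii). If (ii) holds, then $\scrD\ne\VS$, and the elements
\[
\big(0,\ T(\sigma')\delta_{\sigma'}-T(\sigma)\delta_\sigma\big),\qquad
\big(\delta_{\sigma'}-\delta_\sigma,\ [\eta(\sigma')-\eta(\sigma)]\,T(\sigma)\delta_\sigma\big)
\]
lie on the boundary hyperplane of $\scrD$. Thus (iii) holds.

Suppose that (iii) holds. Since $\scrD\ne\VS$, there is a non-negative pair for which $S_{\eta,\beta}$ is not the zero functional. If $\beta$ were identically zero, the asymptotically reversible elements $(\delta_{\sigma'}-\delta_\sigma,q)$ would force $\eta$ to be constant, and $S_{\eta,\beta}$ would vanish. Hence $\beta(\sigma_0)>0$ for some $\sigma_0$, so $(0,\delta_{\sigma_0})\notin\scrD$. Theorem \ref{thm:temp} now provides an essentially unique scale $T$. For every entropy function corresponding to $T$, the same asymptotically reversible elements give
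\[
\eta(\sigma')-\eta(\sigma)=\int_\Sigma\frac{dq}{T}.
\]
Two such functions therefore differ by a constant.
\end{proof}

By Corollary \ref{cor:exact}, the word ``asymptotic'' can be deleted from these theorems when a Clausius-Duhem pair exists and $\Sigma$ is pseudocompact. For compact $\Sigma$ we recover the characterizations in \cite{FL2}.

\subsection{The Exact Extent of Non-uniqueness}

When uniqueness fails, $\scrD$ measures the failure exactly.

\begin{proposition}\label{prop:range}
Suppose that $\theory$ has a Clausius-Duhem pair, and fix $\sigma_0\in\Sigma$. For each $(v,w)\in\VS$,
\[
\sup\Big\{\int_\Sigma\frac{dw}{T}-\int_\Sigma\eta\,dv\Big\}
=\inf\{c\in\R:(v,\,w-c\,\delta_{\sigma_0})\in\scrD\},
\]
where the supremum is over Clausius-Duhem pairs with $T(\sigma_0)=1$, and $\inf\emptyset=+\infty$. The infimum is attained when it is finite.
\end{proposition}

\begin{proof}
Every pair can be rescaled so that $T(\sigma_0)=1$. By Lemma \ref{lem:dual}(b), $(v,w-c\,\delta_{\sigma_0})\in\scrD$ just when $S_{\eta,1/T}(v,w)+c\ge0$ for all pairs so normalized.
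\end{proof}

With $(v,w)=(0,\delta_\sigma)$, we find that the supremum of $T(\sigma_0)/T(\sigma)$ over all scales is the least heat that a cycle in $\scrD$ must emit at $\sigma_0$ for each unit absorbed at $\sigma$. With $(v,w)=(\delta_\sigma-\delta_{\sigma'},0)$, we get the supremum of $\eta(\sigma')-\eta(\sigma)$. The latter is a counterpart of the extremal entropies of Lieb and Yngvason \cite{LY}.

\section{Precisely When Carnot Elements Are Necessary}\label{sec:pseudo}

Is the remote heat source really needed? A simple family of engines shows that it is.

\begin{example}[\emph{A unique temperature without Carnot elements}]
Let $\Sigma=(0,\infty)$, and let $\scrP$ be the convex cone generated by the cycles
\[
\Big(0,\ \lambda\theta\,\delta_{\lambda\theta}+\frac{\theta}{\lambda}\,\delta_{\theta/\lambda}-2\theta\,\delta_\theta\Big),\qquad\theta>0,\ \lambda>1 .
\]
Each absorbs heat at two states and emits it at a state between them. A pair $(\eta,\beta)$ is a signed pair just when $\theta\beta(\theta)$ is a concave function of $\log\theta$. A positive concave function on $\R$ is constant, so $T(\theta)=\theta$ is an essentially unique scale.

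On the other hand, both $\beta=1/\theta$ and $\beta=(\log\theta)/\theta$ belong to signed pairs. A Carnot element $(0,c'\delta_{\theta'}-c\,\delta_\theta)$ is annihilated by both, and this forces $\theta'=\theta$.
\end{example}

The same thing happens, in a more extreme form, as soon as the state space carries one unbounded continuous function.

\begin{theorem}\label{thm:pseudo}
For a state space $\Sigma$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\Sigma$ is pseudocompact.
\item In every theory on $\Sigma$ with an essentially unique temperature scale, there is a Carnot element between every two states.
\item In every theory on $\Sigma$ with an essentially unique Clausius-Duhem pair, each $\delta_{\sigma'}-\delta_\sigma$ is the change of condition of a reversible element.
\item In every theory on $\Sigma$ with a Clausius-Duhem pair, two states that have equal temperatures on every scale are of the same hotness.
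\end{enumerate}
In fact, suppose that $\Sigma$ is not pseudocompact, and let $\eta_0$ and $T_0>0$ be arbitrary continuous functions. There is a theory on $\Sigma$ that has $(\eta_0,T_0)$ as its essentially unique Clausius-Duhem pair and has no reversible element other than $(0,0)$.
\end{theorem}

Statement (iv) is the deeper half of Theorem 3.8 in \cite{FL2}.

\begin{proof}
Suppose that (i) holds. Statements (ii) and (iii) follow from Theorems \ref{thm:temp} and \ref{thm:pair} and Corollary \ref{cor:exact}. Statement (iv) follows from Lemma \ref{lem:dual}(b) and the same corollary. It remains to prove the last assertion, since with $T_0$ constant it shows that (ii)--(iv) all fail when (i) does.

Choose $g\in C(\Sigma)$ unbounded above. After an increasing affine change of $g$, there are states with $g(\sigma_0)=0$ and $g(\sigma_1)=1$. For $\sigma\in\Sigma$ put
\begin{align*}
a_\sigma&:=\big(0,\ T_0(\sigma_0)\delta_{\sigma_0}-T_0(\sigma)\delta_\sigma\big),\qquad e:=-a_{\sigma_1},\\
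b_\sigma&:=\big(\delta_\sigma-\delta_{\sigma_0},\ [\eta_0(\sigma)-\eta_0(\sigma_0)]\,T_0(\sigma_0)\delta_{\sigma_0}\big).
\end{align*}
Let $\scrP$ be the convex cone generated by all of the elements
\[
e\pm(a_\sigma+g(\sigma)e),\qquad e\pm b_\sigma .
\]
Given $\eta,\beta\in C(\Sigma)$, write $u:=\beta T_0$ and $\kappa:=S_{\eta,\beta}(e)=u(\sigma_0)-u(\sigma_1)$. Then $(\eta,\beta)$ is a signed pair if and only if, for all $\sigma$,
\begin{align}
|u(\sigma)-u(\sigma_0)+\kappa g(\sigma)|&\le\kappa,\label{eq:c1}\\
\big|\eta(\sigma)-\eta(\sigma_0)-u(\sigma_0)[\eta_0(\sigma)-\eta_0(\sigma_0)]\big|&\le\kappa.\label{eq:c2}
\end{align}

\emph{Uniqueness.} These conditions hold, with $u=1$ and $\kappa=0$, for $(\eta_0,1/T_0)$. For any Clausius-Duhem pair, \eqref{eq:c1} gives $\kappa\ge0$ and
\[
0<u\le u(\sigma_0)+\kappa(1-g).
\]
Since $g$ is unbounded above, $\kappa=0$. Then $u$ is constant by \eqref{eq:c1}, and $\eta-u\eta_0$ is constant by \eqref{eq:c2}.

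\emph{Absence of reversible elements.} Let $f,h\in C(\Sigma)$ satisfy $|f|\le1$, $|h|\le1$, and $f(\sigma_0)=f(\sigma_1)=h(\sigma_0)=0$. The pair $(h,(f-g)/T_0)$ has $u(\sigma_0)=0$ and $\kappa=1$, and it satisfies \eqref{eq:c1} and \eqref{eq:c2}. Hence a reversible element $(v,w)$ satisfies
\[
\int_\Sigma h\,dv=\int_\Sigma(f-g)\,d\mu,\qquad\text{where } d\mu:=dw/T_0,
\]
for all such $f$ and $h$. Taking $f=h=0$ gives $\int g\,d\mu=0$. Taking $f=0$ then gives $\int h\,dv=0$ for all such $h$, and so $v=0$, because $v(\Sigma)=0$. Taking $h=0$ shows that $\mu$ annihilates every bounded continuous function that vanishes at $\sigma_0$ and $\sigma_1$. Thus $\mu=c_0\delta_{\sigma_0}+c_1\delta_{\sigma_1}$, and $c_1=\int g\,d\mu=0$. Finally, $S_{\eta_0,1/T_0}(v,w)=0$ gives $c_0=0$.
\end{proof}

\begin{rem}
The remote source can be seen in this construction. When $g(\sigma)>1$, the cone $\scrP$ contains
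\[
-e+\frac{1}{g(\sigma)-1}\big(0,\ T_0(\sigma)\delta_\sigma-T_0(\sigma_0)\delta_{\sigma_0}\big).
\]
The cycle $e$ is nearly reversed, with help from heat that is absorbed at $\sigma$ and carries entropy $1/(g(\sigma)-1)$. As $g(\sigma)\to\infty$ that entropy tends to zero, yet the help can never be dispensed with.
\end{rem}

\section{Existence on an Arbitrary State Space}\label{sec:exist}

\subsection{The Kelvin-Planck Law With a Margin}

Fix a state $\sigma_0$. For a continuous pseudometric $d$ on $\Sigma$, let
\[
B_d:=\{f:\Sigma\to\R:\ |f(\sigma_0)|\le1,\ \ |f(\sigma)-f(\sigma')|\le d(\sigma,\sigma')\ \ \forall\sigma,\sigma'\},
\]
and for $\mu\in\MS$ let $\|\mu\|_d:=\sup_{f\in B_d}\int f\,d\mu$. This is a Kantorovich-Rubinstein seminorm. The duality behind it was used by Ok and Weaver \cite{OW} to construct Lipschitz utility functions. Here $\|\Delta m\|_d+\|q-\nu\|_d$ measures the distance from a process to the forbidden cycle $(0,\nu)$.

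\begin{theorem}\label{thm:exist}
For a thermodynamical theory $\theory$ the following are equivalent:
\begin{enumerate}[(i)]
\item There is a Clausius-Duhem pair.
\item There are a continuous pseudometric $d$ and a strictly positive function $\gamma$ on $\Sigma$, not necessarily continuous, such that
\begin{equation}\label{eq:margin}
\|\Delta m\|_d+\|q-\nu\|_d\ \ge\ \int_\Sigma\gamma\,d\nu
\end{equation}
for all $(\Delta m,q)\in\Phat$ and all finitely supported $\nu\in\MP$.
\end{enumerate}
If $\Sigma$ is Lindel\"of, in particular if it is separable and metrizable, these are also equivalent to:
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item There is a continuous pseudometric $d$ such that, for each state $\sigma$,
\[
\inf\{\|\Delta m\|_d+\|q-\nu-\delta_\sigma\|_d:\ (\Delta m,q)\in\Phat,\ \nu\in\MP\}>0 .
\]
\end{enumerate}
\end{theorem}

The proof rests on a lemma that also gives exact control of Lipschitz constants.

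\begin{lemma}\label{lem:margin}
Let $d$ be a continuous pseudometric and let $\gamma\ge0$ be any function on $\Sigma$. There is a signed pair with $\eta,\beta\in B_d$ and $\beta\ge\gamma$ if and only if \eqref{eq:margin} holds for all $(\Delta m,q)\in\Phat$ and all finitely supported $\nu\in\MP$.
\end{lemma}

\begin{proof}
Given such a pair, for every $(\Delta m,q)\in\Phat$ and every $\nu\in\MP$ we have
\begin{equation}\label{eq:easy}
\|\Delta m\|_d+\|q-\nu\|_d\ \ge\ S_{\eta,\beta}(\Delta m,q-\nu)\ \ge\ \int_\Sigma\beta\,d\nu .
\end{equation}
This gives \eqref{eq:margin}.

For the converse, note that $B_d$ is convex, symmetric, and compact for pointwise convergence. It is equicontinuous, so on $B_d$ pointwise convergence is uniform on compact sets. For each $x=(\Delta m,q,\nu)$ as in the statement, the function
\[
L_x(\eta,\beta):=S_{\eta,\beta}(\Delta m,q-\nu)-\int_\Sigma\gamma\,d\nu
\]
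is therefore continuous and affine on $B_d\times B_d$. By \eqref{eq:margin} its maximum is non-negative.

Take finitely many $x_1,\dots,x_n$. The image of $B_d\times B_d$ under $(L_{x_1},\dots,L_{x_n})$ is compact and convex in $\R^n$. If it missed the non-negative orthant, separation would give $\lambda_j\ge0$ such that $\sum\lambda_jL_{x_j}$ has a negative maximum. This is impossible, because $\sum\lambda_jL_{x_j}=L_x$ with $x=\sum\lambda_jx_j$, and $\Phat$ is a convex cone.

The closed sets $\{L_x\ge0\}$ thus have the finite intersection property, and so have a common point $(\eta,\beta)$. Taking $\nu=0$ shows that it is a signed pair. Taking $x=(0,0,\delta_\sigma)$ shows that $\beta(\sigma)\ge\gamma(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Suppose that (i) holds, and put $\beta=1/T$. Rescale the pair so that $|\eta(\sigma_0)|\le1$ and $\beta(\sigma_0)\le1$. Let
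\[
d(\sigma,\sigma'):=|\eta(\sigma)-\eta(\sigma')|+|\beta(\sigma)-\beta(\sigma')|.
\]
Then \eqref{eq:easy} gives (ii), with $\gamma=\beta$, and also (iii). That (ii) implies (i) is immediate from the lemma.

Suppose that $\Sigma$ is Lindel\"of and that (iii) holds. Fix $\sigma$ and let $a>0$ be the infimum in (iii). Let $\gamma$ equal $a$ at $\sigma$ and $0$ elsewhere. Then \eqref{eq:margin} holds: it is trivial if $\nu(\{\sigma\})=0$, and otherwise it follows on dividing by $\nu(\{\sigma\})$. The lemma gives a non-negative pair in $B_d\times B_d$ with $\beta(\sigma)>0$.

The open sets $\{\beta>0\}$ so obtained cover $\Sigma$. Let $(\eta_n,\beta_n)$, $n\geq1$, be pairs that give a countable subcover. The series $\sum2^{-n}(\eta_n,\beta_n)$ converges uniformly on compact sets to a member of $B_d\times B_d$. Its sum is a signed pair with $\beta>0$ everywhere.
\end{proof}

\subsection{When the Margin Can Be Dispensed With}

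Theorem \ref{thm:exist} lets the pseudometric depend on the theory. Could a single topology on $\VS$, chosen once for all theories, do the same work? The next two theorems answer this question for paracompact spaces, a class that includes all metrizable and all Lindel\"of state spaces. We write $\cl_\tau$ for closure in a topology $\tau$. The definition of a theory is unchanged.

\begin{theorem}\label{thm:KP}
For a paracompact state space $\Sigma$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\Sigma$ is compact.
\item Every theory on $\Sigma$ that obeys the Kelvin-Planck law has a Clausius-Duhem pair.
\item There is a vector topology $\tau$ on $\VS$ such that a theory has a Clausius-Duhem pair if and only if $\cl_\tau(\Cone(\scrP))$ meets $(0,\MP)$ only in $(0,0)$.
\end{enumerate}
\end{theorem}

For the dissipative law we need a notion from the theory of vector lattices \cite{Hager}. One says that $C(\Sigma)$ has the \emph{$\sigma$-property} if, for every sequence of non-negative $f_n\in C(\Sigma)$, there are numbers $\lambda_n>0$ and a single $f\in C(\Sigma)$ with $\lambda_nf_n\le f$ for all $n$.

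\begin{theorem}\label{thm:DKP}
For a paracompact state space $\Sigma$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\Sigma$ is Lindel\"of and $C(\Sigma)$ has the $\sigma$-property.
\item Every theory on $\Sigma$ that obeys the dissipative Kelvin-Planck law has a Clausius-Duhem pair.
\item There is a vector topology $\tau$ on $\VS$ such that a theory has a Clausius-Duhem pair if and only if $\cl_\tau(\Cone(\scrP)-(0,\MP))$ meets $(0,\MP)$ only in $(0,0)$.
\end{enumerate}
These conditions hold if $\Sigma$ is locally compact and $\sigma$-compact. For metrizable $\Sigma$ they hold if and only if $\Sigma$ is locally compact and separable.
\end{theorem}

\begin{proof}[Proof that (ii) and (iii) are equivalent in both theorems]
If (ii) holds, take for $\tau$ the original topology. Suppose that (iii) holds. For $\beta>0$, the half-space $\{S_{\eta,\beta}\ge0\}$ is the process set of a theory with a Clausius-Duhem pair, and it is unchanged by subtraction of $(0,\MP)$. By (iii) it is not $\tau$-dense, so neither is the kernel of $S_{\eta,\beta}$. A linear functional whose kernel is not dense is continuous.

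Every $S_{\eta,\beta}$ is a difference of two functionals of this kind, since $\beta=(\beta+|\beta|+1)-(|\beta|+1)$. Hence $\tau$ is at least as fine as the original topology, and $\tau$-closures are contained in the original ones. A theory that obeys the law in (ii) therefore obeys the law in (iii), and so has a Clausius-Duhem pair.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:KP}]
Lemma \ref{lem:dual}(c) shows that (i) implies (ii). A countably compact paracompact space is compact \cite[\S5.1]{Eng}. For the converse it is therefore enough to show that (ii) fails whenever some countable subset of $\Sigma$ lies in no compact set.

List such a set, without repetition, as $y,x_1,x_2,\dots$. Let $\scrP$ be the convex cone generated by the cycles
\[
\Big(0,\ n\sum_{k\le n}2^{-k}\delta_{x_k}-\delta_y\Big),\qquad n\ge1 .
\]
The signed pairs are those for which
\begin{equation}\label{eq:engines}
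n\sum_{k\le n}2^{-k}\beta(x_k)\le\beta(y),\qquad\forall\, n .
\end{equation}
If $\beta>0$, the left side is at least $n\beta(x_1)/2$. Hence there is no Clausius-Duhem pair.

Now let $K$ be compact, and choose $j$ with $x_j\notin K$. Let $b$ be a bump at $y$ vanishing at $x_1,\dots,x_j$, and let $b'$ be a bump at $x_j$ vanishing on $K\cup\{y\}$. Put
\[
\beta:=1+jb-2^j(1+j)\,b'.
\]
Then $\beta\ge1$ on $K$ and $\beta(y)=1+j$. For $n<j$, the left side of \eqref{eq:engines} is at most $n$. For $n\ge j$, it is at most $n[(1+j)-(1+j)]=0$. Thus $(0,\beta)$ is a signed pair, and the Kelvin-Planck law holds by Lemma \ref{lem:dual}(c).
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:DKP}]
\emph{(i) implies (ii).} By Lemma \ref{lem:dual}(d) and the Lindel\"of property, there are non-negative pairs $(\eta_n,\beta_n)$ such that the sets $\{\beta_n>0\}$ cover $\Sigma$. Choose $\lambda_n>0$ and $f\in C(\Sigma)$ with $\lambda_n(|\eta_n|+\beta_n)\le f$. The series $\sum2^{-n}\lambda_n(\eta_n,\beta_n)$ converges uniformly on every set on which $f$ is bounded, hence locally and on compact sets. Its sum is a continuous signed pair with $\beta>0$.

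\emph{(ii) implies the Lindel\"of property.} Suppose that some open cover has no countable subcover. Take a locally finite open refinement, and choose a point from each nonempty member. The refinement is uncountable and no point is chosen infinitely often. The chosen points therefore form an uncountable closed discrete set $E$.

Fix $y\in E$. Let $\scrP$ be the convex cone generated by the cycles $(0,\sum_{x\in F}\delta_x-\delta_y)$, with $F$ a finite subset of $E\setminus\{y\}$. The signed pairs are those with $\sum_{x\in F}\beta(x)\le\beta(y)$ for all such $F$. No strictly positive $\beta$ satisfies this, because $E$ is uncountable. But for any state $\sigma$ let $b_\sigma$ be a bump at $\sigma$ vanishing on $E\setminus\{\sigma\}$. Then $(0,b_\sigma+b_y)$ is a non-negative pair whose second entry is positive at $\sigma$. The dissipative law holds by Lemma \ref{lem:dual}(d), contradicting (ii).

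\emph{(ii) implies the $\sigma$-property.} This is trivial if $\Sigma$ is pseudocompact. Otherwise there are distinct states $x_n$ along which some continuous function tends to infinity, and these form a closed discrete set. Fix a state $y$ and non-negative $f_n\in C(\Sigma)$. Let $\scrP$ be the convex cone generated by
\[
\big(\delta_\sigma-\delta_y,\ [f_n(\sigma)-f_n(y)]\,\delta_{x_n}\big),\qquad\sigma\in\Sigma,\ n\ge1 .
\]
The signed pairs are those with
\begin{equation}\label{eq:sigma}
\eta-\eta(y)\ \ge\ \beta(x_n)\,[f_n-f_n(y)],\qquad\forall\, n .
\end{equation}
Given a state $\sigma_*$, let $\beta$ be a bump at $\sigma_*$ vanishing at every $x_n\ne\sigma_*$. Put $\eta=|f_k-f_k(y)|$ if $\sigma_*=x_k$ for some $k$, and $\eta=0$ otherwise. Then \eqref{eq:sigma} holds, so the theory obeys the dissipative law. By (ii), \eqref{eq:sigma} has a solution with $\beta>0$. For that solution,
\[
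\frac{\beta(x_n)}{1+\beta(x_n)f_n(y)}\,f_n\ \le\ 1+|\eta-\eta(y)|,\qquad\forall\, n,
\]
which is the $\sigma$-property.

\emph{The last two assertions.} These rest on known facts about the $\sigma$-property \cite{Hager}, whose short proofs we include. If $\Sigma$ is locally compact and $\sigma$-compact, it is Lindel\"of, and it is the union of compact sets with $K_n\subset\operatorname{int}K_{n+1}$. Choose $\lambda_n>0$ with $\lambda_nf_n\le2^{-n}$ on $K_n$, and take $f=\sum\lambda_nf_n$.

For metrizable spaces, the Lindel\"of property is the same as separability, so a locally compact separable one is $\sigma$-compact. Suppose instead that some point has no compact neighborhood. The closed ball of radius $1/n$ about it is then not compact. By the Tietze theorem, some non-negative $f_n\in C(\Sigma)$ is unbounded on that ball. A function dominating positive multiples of all the $f_n$ is unbounded near the point, and so is not continuous.
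\end{proof}

For the finite-dimensional state spaces usually met in practice, a single physical hypothesis restores the original theorems.

\begin{corollary}\label{cor:practical}
Let $\Sigma$ be locally compact and $\sigma$-compact, for example an open subset of $\R^n$. Suppose that $(0,-\delta_\sigma)\in\Phat$ for all $\sigma$ outside some compact set $K$. Then there is a Clausius-Duhem pair if and only if the Kelvin-Planck law holds. In that case, the temperature scale is essentially unique if and only if there is a Carnot element between every two states. The pair is essentially unique if and only if, in addition, each $\delta_{\sigma'}-\delta_\sigma$ is the change of condition of a reversible element.
\end{corollary}

\begin{proof}
Every signed pair has $\beta\ge0$ off $K$. Applied to the compact sets $K\cup\{\sigma\}$, Lemma \ref{lem:dual}(c) and (d) show that the Kelvin-Planck law implies the dissipative law. Now use Theorem \ref{thm:DKP}, Theorems \ref{thm:temp} and \ref{thm:pair}, and Corollary \ref{cor:exact}.
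\end{proof}

\section{Concluding Remarks: What Compactness Provides}\label{sec:concl}

In the theory of Feinberg and Lavine, compactness does two separate jobs. For uniqueness, it ensures that heat carrying negligible entropy is itself negligible. Pseudocompactness is exactly what this requires. Without it, a theory can fix its entropy and temperature completely although nothing in it is reversible, even in the limit. What uniqueness always requires is reversibility with the aid of a remote heat source.

For existence, compactness allows inequalities that can be satisfied on each compact set of states to be satisfied everywhere at once. On an open subset of $\R^n$, the dissipative law is a sufficient substitute. On an infinite-dimensional Banach space of states, neither law suffices, in any fixed vector topology. There the margin of Theorem \ref{thm:exist} takes their place.

One question is left open. Theorems \ref{thm:temp}, \ref{thm:pair}, \ref{thm:pseudo}, and \ref{thm:exist} cover all completely regular spaces, but we have not determined all the non-paracompact spaces on which the two margin-free laws suffice for existence. Appendix \ref{app:omega} shows that the answers given in Theorems \ref{thm:KP} and \ref{thm:DKP} do not carry over to them.

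\appendix

\section{A Noncompact Space on Which the Kelvin-Planck Law Suffices}\label{app:omega}

The space of countable ordinals is neither compact nor Lindel\"of. The following proposition therefore shows that paracompactness cannot be deleted from Theorem \ref{thm:KP} or Theorem \ref{thm:DKP}. The proof is a closing-off argument of a kind that is standard for function spaces over $\omega_1$.

\begin{proposition}
Let $\Sigma=[0,\omega_1)$ have the order topology. Every theory on $\Sigma$ that obeys the Kelvin-Planck law has a Clausius-Duhem pair.
\end{proposition}

\begin{proof}
Each $[0,\alpha]$ is compact and metrizable, and every compact set lies in one of these. Choose a countable set $A_\alpha$ that is uniformly dense among the pairs of continuous functions constant on $[\alpha,\omega_1)$. For a pair $G$ of functions and a rational $r>0$, say that $\xi$ \emph{excludes} $(G,r)$ if no signed pair is at uniform distance less than $r$ from $G$ on $[0,\xi]$. Larger ordinals then exclude it too.

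By countability we can choose $\alpha_1<\alpha_2<\cdots$ so that $\alpha_{n+1}$ excludes every $(G,r)$, with $G\in A_{\alpha_n}$, that is excluded by any ordinal at all. Let $\alpha=\sup\alpha_n<\omega_1$. By Lemma \ref{lem:dual}(c), there is a signed pair $H$ whose second entry is positive on $[0,\alpha]$. Let $F$ agree with $H$ on $[0,\alpha]$ and be constant on $[\alpha,\omega_1)$. We claim that $F$ is a signed pair. Since its second entry is positive everywhere, this will complete the proof.

If not, the functional defined by $F$ is negative on some process. That process is supported in some $[0,\xi]$, so $\xi$ excludes $(F,2r)$ for a small rational $r$. By continuity of $F$ at $\alpha$, there are $n$ and $G\in A_{\alpha_n}$ at uniform distance less than $r$ from $F$. Then $\xi$ excludes $(G,r)$, and hence so does $\alpha_{n+1}$. But the signed pair $H$ is at distance less than $r$ from $G$ on $[0,\alpha_{n+1}]$, a contradiction.
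\end{proof}

\section{Uniqueness of Entropy on a Sub-domain}\label{app:sub}

Let $\Sigma_0\subset\Sigma$, and suppose that all temperature scales are proportional on $\Sigma_0$ to one scale $T^\dagger$. Theorem 5.7 of \cite{FL2}, in the arXiv version of August 2023, asserts the following. If the entropy functions corresponding to $T^\dagger$ agree on $\Sigma_0$ up to constants, then any two states of $\Sigma_0$ are joined by a reversible element. As stated, this is not correct.

\begin{example}
Let $\Sigma=\{1,2,3\}$ and $\Sigma_0=\{1,2\}$. Let $\scrP$ be the convex cone generated by $\pm(0,\delta_1-\delta_2)$ and $(\pm(\delta_2-\delta_1),\,\delta_1-\delta_3)$. The signed pairs are those with
\[
\beta_1=\beta_2,\qquad|\eta_2-\eta_1|\le\beta_3-\beta_1 .
\]
All scales are constant on $\Sigma_0$, and every entropy function corresponding to $T^\dagger\equiv1$ has $\eta_1=\eta_2$. But for $\beta=(1,1,2)$, the difference $\eta_2-\eta_1$ can be either $0$ or $1$. Hence no reversible element has change of condition $\delta_2-\delta_1$.
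\end{example}

The proof in \cite{FL2} produces a scale that agrees with $T^\dagger$ on $\Sigma_0$, but it need not agree elsewhere. There are two repairs, and both are valid on any state space. Part (a) below keeps the original uniqueness condition. For compact $\Sigma$, part (b) is what the original argument establishes.

\begin{theorem}
Let $(\eta^\dagger,T^\dagger)$ be a Clausius-Duhem pair for $\theory$, let $\Sigma_0\subset\Sigma$, and let $\scrZ:=\{(0,w):\int dw/T^\dagger=0\}$.
\begin{enumerate}[(a)]
\item The entropy functions corresponding to $T^\dagger$ agree on $\Sigma_0$ up to constants if and only if, for all $\sigma',\sigma\in\Sigma_0$, there is a $q$ with
\[
\pm(\delta_{\sigma'}-\delta_\sigma,q)\in\cl(\Cone(\scrP)+\scrZ).
\]
\item Suppose that all scales are proportional to $T^\dagger$ on $\Sigma_0$. The entropy functions of all Clausius-Duhem pairs with $T=T^\dagger$ on $\Sigma_0$ agree on $\Sigma_0$ up to constants if and only if, for all $\sigma',\sigma\in\Sigma_0$, there is an asymptotically reversible element $(\delta_{\sigma'}-\delta_\sigma,q)$ with $q$ supported in $\Sigma_0$.
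\end{enumerate}
\end{theorem}

\begin{proof}
In either part, the stated element forces $\eta(\sigma')-\eta(\sigma)=\int dq/T^\dagger$ for every entropy function under consideration. This proves sufficiency. For necessity, put
\[
p:=\big(\delta_{\sigma'}-\delta_\sigma,\ [\eta^\dagger(\sigma')-\eta^\dagger(\sigma)]\,T^\dagger(\sigma)\delta_\sigma\big).
\]

In (a), let $S_{\eta,\beta}$ be non-negative on the closed convex cone $\cl(\Cone(\scrP)+\scrZ)$. Then $(\eta,\beta)$ is a signed pair. Since the functional vanishes on $\scrZ$, we have $\beta=\lambda/T^\dagger$ for some real $\lambda$. For $M>|\lambda|$, the function $(\eta+M\eta^\dagger)/(\lambda+M)$ is an entropy function corresponding to $T^\dagger$. By hypothesis it differs from $\eta^\dagger$ by a constant on $\Sigma_0$. Hence $\eta-\lambda\eta^\dagger$ is constant on $\Sigma_0$, and $S_{\eta,\beta}(p)=0$. By the Hahn-Banach Theorem, the cone contains $\pm p$.

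In (b), every Clausius-Duhem pair can be rescaled so that $T=T^\dagger$ on $\Sigma_0$. The hypothesis then gives $S_{\eta,1/T}(p)=0$. By Lemma \ref{lem:dual}(b), $\pm p\in\scrD$.
\end{proof}

\end{document}
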